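# Sharp Loss Barriers and Spin-Glass Hierarchies in ReLU Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments on networks with one hidden ReLU layer suggest that the barriers between permuted copies of a solution shrink with the width, and that solutions form hierarchies like the states of a spin glass. We determine the worst-case size of these barriers. Take bounded-norm networks of width $m$ on inputs in $\mathbb R^{d+1}$, with a smooth convex loss. (1) Two networks that differ in $k\ge1$ neurons are joined by a path that raises the loss by $O(k\,m^{-2-3/d})$, whatever the data. (2) Permuted copies have barrier $O(m^{-2-3/d})$, and Gaussian data attain this order. (3) The optimal dimension-free rates are $m^{-2}$ for permuted copies and $m^{-1}$ for arbitrary pairs. (4) For every $d\ge2$, the bound in (1) is attained at about $\log m$ scales in a single landscape, whose near-optimal solutions form a binary tree. In particular, the worst-case energy gap of Freeman and Bruna has exact order $m^{-1-3/d}$.

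## 1 Introduction

The loss of a neural network is not convex, yet its minima can often be joined by paths of nearly constant loss. Spin glasses behave differently: their low-energy states are separated by barriers and grouped into nested clusters. To compare the two systems, one needs to know how high the barriers of a network can be.

Liao et al. [1] studied this comparison for one hidden ReLU layer. They proved that permuting $m$ hidden neurons gives at least $m!$ symmetries of the landscape. Numerically, they found that the loss peak between permuted copies falls as the network grows. They also found clusters of trained solutions that resemble replica symmetry breaking (RSB). They gave no bound on a barrier and no proof that a hierarchy can occur.

We prove both, with barriers measured along the best continuous path. Our contributions are the following.

- We prove a **universal upper bound** proportional to the number of neurons in which two networks differ (Theorem 4.1).
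- We find the **exact order of the permutation barrier** (Theorem 4.3).
- We exhibit **barriers that no permutation removes**, of the optimal dimension-free order, for uniform data on a sphere (Theorem 4.4).
- We construct **hierarchies of depth of order $\log m$** in every dimension $d\ge2$, with barriers of the largest possible order at every level (Theorem 4.5).

The table compares the rates for inputs in $\mathbb R^{d+1}$ and bounded norm. The symbol $\Theta$ refers to the worst case over data.

| Setting | Earlier bound | This paper |
|---|---|---|
| Square loss, any two networks | $O(m^{-1/(d+1)})$ [2] | $\Theta(m^{-1-3/d})$, $d\ge2$ |
| Square loss, permuted copies | no specific rate known to us | $\Theta(m^{-2-3/d})$ |
| Square loss, dimension-free | $O(\sqrt{\log m/m})$, SGD solutions [5] | $\Theta(m^{-1})$, all networks |
| Lipschitz loss, any two networks | $O(m^{-1/(d+2)})$ [3] | $O(m^{-1/2-3/(2d)})$ |
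| Lipschitz loss, fixed level | $O(m^{-1/d})$ [3] | $O(m^{-1-3/(2d)})$ |

## 2 Related Works

### 2.1 Barriers in the Loss Landscape

Freeman and Bruna [2] proved that sublevel sets of shallow ReLU networks become connected as the width grows. Their path frees some neurons, loads new directions into them, and interpolates the outer weights. We use the same scheme. Baturin [3] extended it to convex Lipschitz losses, with the best rates we know for arbitrary endpoints. Neither work gives a matching lower bound.

Kuditipudi et al. [4] derived connectivity from dropout stability and gave examples of disconnected minima. Shevchenko and Mondelli [5] proved dropout stability for mean-field SGD. Nguyen [6] proved exact connectivity when the width exceeds the sample size. Brea et al. [7] studied saddles between permuted copies, and Şimşek et al. [8] showed that one spare neuron connects such copies. Straight-line connectivity after a permutation is a different question [9, 10]. Our lower bounds apply to it, but our upper bounds do not.

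The exponent $3/d$ comes from the approximation of zonoids by zonotopes [11, 12, 13], which Bach [14] connected to ReLU networks. Our pruning step adapts the clustering and local moment matching of Matoušek [12] and Siegel [13]. Our harmonic lower bounds are in the tradition of [11]. Determinant and rank obstructions appear in [6, 15, 16].

### 2.2 Spin Glass Theory

In the Parisi picture, low-energy states are the leaves of a tree, and the overlap of two states depends on their last common ancestor [17]. Choromanska et al. [18] related network losses to spin glasses under independence assumptions. Czarnecki et al. [19] realized arbitrary patterns in low-dimensional slices of a loss surface, but a barrier in a slice may be bypassed outside it. Our lower bounds concern the actual loss and all paths in the full parameter space.

## 3 Methods

### 3.1 Paths and Barriers on the Loss Landscape

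Let $\sigma(t)=\max(t,0)$ and $x\in\mathbb R^{d+1}$, with $d\ge1$. A bias corresponds to a constant coordinate of $x$. For $\theta=(a_j,w_j)_{j\le m}$ and $\lambda\ge0$, put

$$f_\theta(x)=\sum_ja_j\sigma(w_j\cdot x),\qquad \|\theta\|=\sum_j|a_j||w_j|,\qquad F(\theta)=\mathbb E\,\ell(f_\theta(x),y)+\lambda\|\theta\|.$$

The data law is arbitrary and may be empirical. We normalize it so that $\mathbb E(u\cdot x)^2\le1$ for every unit vector $u$. Unless stated otherwise, $\ell(\cdot,y)$ is convex with a 1-Lipschitz derivative, and $\mathbb E|\ell(0,y)|+\mathbb E\,\ell'(0,y)^2<\infty$. All lower bounds use the square loss $\frac12(f-y)^2$.

The pass height and the barrier between two networks are

$$H(\theta,\theta')=\inf_\gamma\max_tF(\gamma(t)),\qquad B(\theta,\theta')=H(\theta,\theta')-\max\{F(\theta),F(\theta')\},$$

where $\gamma$ ranges over all continuous paths from $\theta$ to $\theta'$.

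The results also hold for weight decay $\frac\lambda2\sum(a_j^2+|w_j|^2)$, and for the model of [2, 3] with $|w_j|\le1$ and penalty $\lambda\sum|a_j|$. Both penalties are at least $\lambda\|\theta\|$, and rescaling neurons lowers them to this value. Our paths can be rescaled continuously to keep equality. In the lower bounds, the endpoints are rescaled in this way.

### 3.2 Permutation Symmetry and the Distance between Networks

A neuron is *dead* if $a_jw_j=0$, and *live* otherwise. The *Hamming distance* $k(\theta,\theta')$ is the least $k$ such that the networks agree in $m-k$ neurons after permuting and positively rescaling neurons. Dead neurons count as equal. Permuted copies have $k=0$, and $1-k/m$ plays the role of the spin-glass overlap.

### 3.3 Pruning and Pinning

The upper bound removes one neuron at a time. Each removal shifts weight within a small cluster of neurons, in a direction that preserves the norm and has no first-order effect on the loss.

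The hierarchy is built from *switches*. A switch is a data set with two $k$-neuron solutions. Halfway between them, the data can only be fitted with at least $3k/2$ of the switch's neurons. A small extra component of the data then *pins* low-loss networks to these neurons. It acts like a dual certificate in sparse recovery [20].

## 4 Results

Proofs are in the Appendix. The constants $c_d$ and $C_d$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$.

### 4.1 A Universal Upper Bound

For a suitable $C_d$, set

$$\varepsilon_m=m^{-2}\min\{1,\;C_d\,m^{-3/d}\}.$$

**Theorem 4.1.** Let $m\ge8$ and $\|\theta\|,\|\theta'\|\le R$.

(a) $B(\theta,\theta')\le512\,R^2\max\{k(\theta,\theta'),1\}\,\varepsilon_m$.

(b) Suppose that $\theta$, $\theta'$ and some network with at most $l$ live neurons all have $F\le E$, where $1\le l\le m/2$. Then $H(\theta,\theta')\le E+128R^2l\,\varepsilon_m$.

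The bounds depend on neither the labels nor $\lambda$, and the endpoints need not be critical points.

**Corollary 4.2.** Let $\ell(\cdot,y)$ be convex and $L$-Lipschitz, possibly nonsmooth, with $\mathbb E|\ell(0,y)|<\infty$. Then Theorem 4.1 holds with each error term $V$ replaced by $L\sqrt{2V}$.

In the setting of [3], a bounded level bounds $R$. A fixed level above the infinite-width optimum also allows a fixed $l$. This gives the last two rows of the table.

### 4.2 Barriers between Permuted Copies

**Theorem 4.3.** Let $x\sim N(0,I_{d+1})$. Let $\theta^*=(1/m,u_j)_{j\le m}$ with unit vectors $u_j$, and let $y=f_{\theta^*}(x)+\lambda\sqrt{2\pi}$. Then $\theta^*$ is a global minimizer of $F$.

(a) If $|u_i\pm u_j|\ge\delta$ for all $i\ne j$, where $0<\delta\le1$, then $B(\theta^*,\varpi\theta^*)\ge c_d\delta^3/m^2$ for every permutation $\varpi$ other than the identity.

(b) If $d+1=m$ and the $u_j$ are orthonormal, then $B(\theta^*,\varpi\theta^*)\ge1/(8\pi m^2)$ for every odd permutation $\varpi$.

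Well-spread directions have $\delta\asymp m^{-1/d}$. Both branches of $\varepsilon_m$ are therefore optimal for permuted copies. On the best path, one swap and a complete shuffle cost the same order.

### 4.3 Barriers that Survive Permutation

**Theorem 4.4.** Let $z$ be uniform on the sphere of radius $\sqrt{2n}$ in $\mathbb R^{2n}$. Let $x=(z,1)$, $\lambda=0$ and $m=n+2$. For large $n$ there are a quadratic label $y(z)$ with $|y|\le1$ and networks $\theta_A,\theta_B$ of norm at most 3 such that

$$B(\theta_A,\varpi\theta_B)\ge\frac1{250\,m}\qquad\text{for every permutation }\varpi.$$

Hence the dimension-free rate $R^2/m$ in Theorem 4.1 is optimal.

### 4.4 Hierarchy of Solutions

**Theorem 4.5.** Let $d\ge2$. There is $k_0=k_0(d)$ with the following property. Write $m=k_1+\dots+k_q$ with $k_{i+1}\le k_i/2$ and $k_q\ge k_0$. Let $\lambda\ge m^{-1/2}$ and $\epsilon>0$. Then there are a data law and networks $\theta_s$, $s\in\{0,1\}^q$, with

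$$\|\theta_s\|\lesssim1,\qquad F(\theta_s)\le\inf F+\epsilon.$$

If $s$ and $s'$ first differ at position $i$, then for every permutation $\varpi$,

$$k_i\le k(\theta_s,\theta_{s'})\le2k_i,\qquad B(\theta_s,\varpi\theta_{s'})\asymp k_i\,m^{-2-3/d}.$$

Taking $q=1$ gives the worst-case gap $m^{-1-3/d}$. Taking $q=2$ shows that Theorem 4.1(a) is sharp for every $k_0\le k\le m/3$.

Now let $k_{i+1}/k_i$ be a sufficiently small constant. Clustering the solutions by barrier height then gives the complete binary tree of depth $q$, and $q$ can be of order $\log m$. In units of $m^{-2-3/d}$, permutations cost $O(1)$, while two states with overlap $Q$ are separated by a barrier of order $m(1-Q)$.

## 5 Conclusion

We determined the worst-case barriers of one-hidden-layer ReLU networks, both in fixed dimension and uniformly in the dimension. Barriers between permuted copies are smaller by a factor $m$ than the largest barriers between distinct solutions. An RSB-like tree of solutions can occur already for $d=2$.

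These results have limits. Theorem 4.5 uses designed data, including a rare component with large labels and no constant coordinate. It does not show that the clusters observed in [1] are of this kind, and it makes no claim about a Gibbs measure. For fixed $d$ and labels of bounded variance, our results place the worst-case barrier only between $m^{-2-3/d}$ and $m^{-1-3/d}$. We do not claim that Corollary 4.2 is sharp.

## References

1. H. Liao et al. Exploring loss landscapes through the lens of spin glass theory. arXiv:2407.20724.
2. C. D. Freeman, J. Bruna. Topology and geometry of half-rectified network optimization. ICLR, 2017.
3. S. Baturin. From approximation rates to loss-landscape barrier decay in shallow ReLU networks. arXiv:2602.17596.
4. R. Kuditipudi et al. Explaining landscape connectivity of low-cost solutions for multilayer nets. NeurIPS, 2019.
5. A. Shevchenko, M. Mondelli. Landscape connectivity and dropout stability of SGD solutions for over-parameterized neural networks. ICML, 2020.
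6. Q. Nguyen. A note on connectivity of sublevel sets in deep learning. Preprint, 2021.
7. J. Brea, B. Şimşek, B. Illing, W. Gerstner. Weight-space symmetry in deep networks gives rise to permutation saddles, connected by equal-loss valleys across the loss landscape. arXiv:1907.02911.
8. B. Şimşek et al. Geometry of the loss landscape in overparameterized neural networks: symmetries and invariances. ICML, 2021.
9. R. Entezari et al. The role of permutation invariance in linear mode connectivity of neural networks. ICLR, 2022.
10. D. Ferbach et al. Proving linear mode connectivity of neural networks via optimal transport. arXiv:2310.19103.
11. J. Bourgain, J. Lindenstrauss, V. Milman. Approximation of zonoids by zonotopes. Acta Math., 1989.
12. J. Matoušek. Improved upper bounds for approximation by zonotopes. Acta Math., 1996.
13. J. W. Siegel. Optimal approximation of zonoids and uniform approximation by shallow neural networks. arXiv:2307.15285.
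14. F. Bach. Breaking the curse of dimensionality with convex neural networks. JMLR, 2017.
15. L. Venturi, A. Bandeira, J. Bruna. Spurious valleys in one-hidden-layer neural network optimization landscapes. JMLR, 2019.
16. B. Ghorbani, S. Mei, T. Misiakiewicz, A. Montanari. Limitations of lazy training of two-layers neural networks. NeurIPS, 2019.
17. M. Mézard, G. Parisi, M. Virasoro. *Spin Glass Theory and Beyond*. World Scientific, 1987.
18. A. Choromanska et al. The loss surfaces of multilayer networks. AISTATS, 2015.
19. W. Czarnecki et al. A deep neural network's loss surface contains every low-dimensional pattern. arXiv:1912.07559.
20. E. Candès, C. Fernandez-Granda. Towards a mathematical theory of super-resolution. Comm. Pure Appl. Math., 2014.
21. D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. J. Combin. Theory A, 1995.
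22. R. Wenocur, R. Dudley. Some special Vapnik–Chervonenkis classes. Discrete Math., 1981.

## Appendix: Theorems and Proofs

Function norms are $L^2$ norms, and $\hat w=w/|w|$. Given a list of neurons and a vector $c$ of outer weights, $f_c$ denotes the resulting function.

### A.1 Published Results Used

**Packing [21].** For any probability measure, a class of sets of VC dimension at most $d$ contains at most $(C/\epsilon)^d$ sets whose pairwise symmetric differences have measure at least $\epsilon$. Here $C$ is absolute and $0<\epsilon\le1$.

**VC dimension [22].** Let $g_0$ be a fixed function, and let $g$ range over a $d$-dimensional vector space of functions. The sets $\{g_0+g>0\}$ have VC dimension at most $d$.

**ReLU spectrum [14, Appendix D].** On $S^d$, the integral operator with kernel $\sigma(u\cdot v)$ multiplies spherical harmonics of even degree $n$ by a number of modulus $\asymp(1+n)^{-(d+3)/2}$.

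Inverting this operator degree by degree gives the following. For Gaussian $x$ and every smooth even $\varphi$ on $S^d$, there is $\xi$ with

$$\mathbb E[\xi(x)\sigma(w\cdot x)]=|w|\varphi(\hat w),\qquad\|\xi\|\lesssim\|\varphi\|_{H^{(d+3)/2}}.\tag{1}$$

Linear functions $\varphi(u)=v\cdot u$ are also represented, by $\xi(x)=2v\cdot x$.

### A.2 The Upper Bound

**Lemma A.1 (pruning).** Consider $s\ge4$ neurons with unit directions $u_j$ and nonzero weights $a_j$, where $\sum|a_j|\le R$. Let $\Lambda_1,\Lambda_2$ be linear functionals on $\mathbb R^s$. There is $\Delta\in\mathbb R^s$ such that:

- $\Lambda_1(\Delta)=\Lambda_2(\Delta)=0$;
- $\sum|a_j+t\Delta_j|$ is constant for $t\in[0,1]$, and some $a_j+\Delta_j$ is zero;
- $\|f_\Delta\|^2\le64R^2s^{-2}\min\{1,C'_ds^{-3/d}\}$.

*Proof.* Suppose $\Delta\ne0$ is supported on a set $I$ and satisfies the three equations

$$\Lambda_1(\Delta)=\Lambda_2(\Delta)=\sum_j\operatorname{sgn}(a_j)\Delta_j=0.\tag{2}$$

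Moving along $\Delta$ shrinks at least one weight. Scale $\Delta$ so that the first weight reaches zero at $t=1$. The first two properties then hold, and $\|\Delta\|_1\le2\sum_{j\in I}|a_j|$.

Taking $I$ to be the four lightest neurons gives $\|f_\Delta\|\le\|\Delta\|_1\le8R/s$. It remains to prove the second bound for $s$ large in terms of $d$, since bounded $s$ is absorbed into $C_d'$. We may assume $\mathbb E|x|^2>0$.

Let $Q_1$ be the law of $x$ reweighted by $|x|^2/\mathbb E|x|^2$. Let $Q$ be the average of $Q_1$ and the standard Gaussian law. Define

$$D(u,v)=Q\big(\{u\cdot x>0\}\,\triangle\,\{v\cdot x>0\}\big).$$

The Gaussian part gives $D(u,v)\ge|u-v|/(2\pi)$.

Split $S^d$ into $2(d+1)$ parts according to the index and sign of a largest coordinate. Within a part, rescale that coordinate to $\pm1$. The corresponding half-spaces then have VC dimension at most $d$. By the packing bound, $S^d$ is covered by $\lesssim\epsilon^{-d}$ balls of $D$-radius $\epsilon$.

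At least $s/2$ neurons have $|a_j|\le2R/s$. For a suitable $\epsilon\asymp s^{-1/d}$, one ball therefore contains a set $I$ of $d+5$ such neurons. Choose $\Delta\neq0$ on $I$ satisfying (2) and the $d+1$ equations $\sum\Delta_ju_j=0$. Scale it as above.

If the numbers $u_j\cdot x$, $j\in I$, are all positive or all nonpositive, then $f_\Delta(x)=0$. The remaining $x$ have $Q_1$-measure $\lesssim\epsilon$. For those $x$, each $|u_j\cdot x|$ is at most $4\pi\epsilon|x|$. Since $\mathbb E|x|^2\le d+1$,

$$\|f_\Delta\|^2\lesssim\|\Delta\|_1^2\,\epsilon^3\lesssim R^2s^{-2-3/d}.\qquad\square$$

**Proof of Theorem 4.1.** The following moves leave $F$ constant.

- We may rescale a live neuron, or set the outer weight of a dead neuron to zero and move its direction. So assume that all $|w_j|=1$.
- A network with a dead neuron can be permuted arbitrarily [8]. Give the dead neuron the direction of neuron $j$, transfer $a_j$ to it linearly, and repeat.

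For fixed directions, $F$ is convex in the outer weights. This gives a *splicing rule*: if two networks each have a dead neuron and can be written on a common list of at most $m$ directions, their barrier is zero.

Next, apply Lemma A.1 to $s>m/2$ live neurons, with $\Lambda_1(\Delta)=\mathbb E[\ell'(f(x),y)f_\Delta(x)]$ evaluated at the current network. The first-order term vanishes and the norm is unchanged. Along the step, $F$ therefore rises by at most

$$\tfrac12\|f_\Delta\|^2\le128R^2\varepsilon_m,\tag{3}$$

where $C_d=8C_d'$. If these neurons are shared with a second network, let $\Lambda_2$ be the corresponding functional for that network. The same step then satisfies (3) for both.

(a) Put $k=k(\theta,\theta')$ and $K=\max\{k,1\}$.

If $k\le m/4$, prune the $m-k$ shared neurons in both networks until $K$ of them are dead. This takes at most $K$ steps, each with $s\ge m-k-K+1>m/2$. The two networks now use at most $(m-k-K)+2k\le m$ directions together, so we can splice them.

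If $k>m/4$, prune each network separately to at most $\lfloor m/2\rfloor$ live neurons, and splice. Each needs at most $\lceil m/2\rceil\le4k$ steps. In both cases, (3) gives the claim.

(b) Prune $\theta$ until $l$ neurons are dead, and splice it to the network with at most $l$ live neurons. Do the same for $\theta'$. $\square$

**Proof of Corollary 4.2.** The Moreau envelope $\ell_\eta(z,y)=\min_v\{\ell(v,y)+(z-v)^2/(2\eta)\}$ is convex and has a $(1/\eta)$-Lipschitz derivative. It satisfies $\ell-\eta L^2/2\le\ell_\eta\le\ell$. Apply Theorem 4.1 to the loss $\eta\ell_\eta$ with penalty $\eta\lambda$. The error for the original objective is at most $V/\eta+\eta L^2/2$. Take $\eta=\sqrt{2V}/L$. $\square$

### A.3 Permuted Copies

**Proof of Theorem 4.3.** Since $\mathbb E\,\sigma(w\cdot x)=|w|/\sqrt{2\pi}$,

$$F(\theta)-F(\theta^*)=\tfrac12\|f_\theta-f_{\theta^*}\|^2+\lambda\sum_j(|a_j|-a_j)|w_j|\ \ge\ \tfrac12\|f_\theta-f_{\theta^*}\|^2.$$

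(a) The sets $U_j=\{u\in S^d:\min_\pm|u\pm u_j|<\delta/2\}$ are open and disjoint. Choose a smooth even bump $\varphi_j$ at scale $\delta$, supported in $U_j$, with $\varphi_j(u_j)=1$.

By scaling, $\|\varphi_j\|_{H^r}\lesssim\delta^{d/2-r}$ for even integers $0\le r\le d+3$. Interpolation extends this to $r=(d+3)/2$. So (1) gives $\xi_j$ with $\|\xi_j\|\lesssim\delta^{-3/2}$.

If $\theta$ has no direction in $U_j$, then $\mathbb E[\xi_j(f_\theta-f_{\theta^*})]=-1/m$. By Cauchy–Schwarz, $F(\theta)-F(\theta^*)\ge c_d\delta^3/m^2$.

On a path that stays below this level, each of the $m$ sets $U_j$ contains exactly one of the $m$ directions. The resulting bijection is locally constant, hence constant. Such a path cannot end at $\varpi\theta^*$.

(b) An odd permutation reverses the sign of $\det(w_1,\dots,w_m)$. Every path thus contains a point where $M=\sum a_j|w_j|\hat w_j\hat w_j^\top$ is singular, and there $\|M-I/m\|_F\ge1/m$.

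The degree-two Hermite component of $f_\theta$ is $(x^\top Mx-\operatorname{tr}M)/(2\sqrt{2\pi})$. Therefore

$$\|f_\theta-f_{\theta^*}\|^2\ge\frac{\|M-I/m\|_F^2}{4\pi}\ge\frac1{4\pi m^2}.\qquad\square$$

### A.4 The Dimension-Free Lower Bound

**Proof of Theorem 4.4.** Let $\alpha(z_1^2-1)$ be the projection of $\sigma(z_1)$ onto spherical harmonics of degree two. As $n\to\infty$, $z_1$ converges to a standard Gaussian with all moments, so $\alpha\to1/(2\sqrt{2\pi})$. Set

$$S=\tfrac12\operatorname{diag}(I_n,-I_n),\qquad y=\frac\alpha n\,z^\top Sz,\qquad g(t)=\sigma(t)-\frac t2-\mathbb E\,\sigma(z_1).$$

Then $|y|\le\alpha\le1$ for large $n$. Let $\theta_A$ and $\theta_B$ compute

$$\frac1n\sum_{i\le n}g(z_i)\qquad\text{and}\qquad-\frac1n\sum_{i>n}g(z_i).$$

Each uses $n$ coordinate neurons, and two more neurons for its affine part via $h=\sigma(h)-\sigma(-h)$. Their norms are at most 3.

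*The endpoints.* Put $r(t)=g(t)-\alpha(t^2-1)$. Since $|z|^2=2n$, the residual of $\theta_A$ is $\frac1n\sum_{i\le n}r(z_i)$. The function $r(z_1)$ contains only even degrees $j\ge4$, and

$$\mathbb E\,r(z_1)^2\to\frac12-\frac14-\frac1{2\pi}-\frac1{4\pi}=\frac14-\frac3{4\pi}.$$

For these $j$, the normalized Gegenbauer polynomials satisfy

$$|P_j(0)|=\prod_{i=1}^{j/2}\frac{2i-1}{2n-3+2i}\le\frac3{4n^2-1}.$$

The Funk–Hecke formula then gives $\mathbb E[r(z_1)r(z_2)]=O(n^{-2})$. The same computation applies to $\theta_B$, so

$$F(\theta_A)=F(\theta_B)=\Big(\frac18-\frac3{8\pi}+o(1)\Big)\frac1n.$$

*The path.* The degree-two component of $\sigma(v\cdot z+b)$ is $\beta(v,b)((\hat v\cdot z)^2-1)$, where $\beta$ is continuous and $\beta(0,b)=0$. Writing $w_j=(v_j,b_j)$, the matrix

$$M(\theta)=\frac n\alpha\sum_ja_j\beta(v_j,b_j)\,\hat v_j\hat v_j^\top$$

is therefore continuous, permutation invariant, and of rank at most $m$. Its trace is $n$ at $\theta_A$ and $-n$ at $\theta_B$. So every path contains a point with $\operatorname{tr}M=0$.

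At that point, the degree-two component of the residual is $\frac\alpha nz^\top(M-S)z$. For traceless symmetric $A$, we have $\mathbb E(z^\top Az)^2=\frac{2n}{n+1}\|A\|_F^2$. The Eckart–Young theorem gives $\|M-S\|_F^2\ge(2n-m)/4$. Hence

$$F\ge\frac12\cdot\frac{\alpha^2}{n^2}\cdot\frac{2n}{n+1}\cdot\frac{n-2}4=\Big(\frac1{32\pi}+o(1)\Big)\frac1n.$$

The difference of the two constants is $\frac{13}{32\pi}-\frac18>0.0043>\frac1{250}$. $\square$

### A.5 A Switch

Write points of $\mathbb R^d$ as $(z,t)\in\mathbb R^{d-1}\times\mathbb R$. A *site* is a function $\sigma(t-w\cdot z-b)$. Let $\|c\|_0$ be the number of nonzero entries of $c$.

**Lemma A.2.** Let $d\ge2$ and $k\ge k_0(d)$. There are a probability measure $P$ and finitely many distinct sites, none of which vanishes $P$-almost everywhere. The support of $P$ and the site parameters are bounded in terms of $d$. There are also weight vectors $c^0,c^1\ge0$ and an affine function $\tau$ with these properties.

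(i) $\|c^0\|_0=\|c^1\|_0=k$ and $\|c^0\|_1,\|c^1\|_1\lesssim1$. The two vectors differ in every entry.

(ii) $f_{c^0}=f_{c^1}$ $P$-almost everywhere, $\tau(c^0)=0$ and $\tau(c^1)=1$.

(iii) Every $c\ge0$ satisfies

$$\|f_c-f_{c^0}\|_P^2\gtrsim k^{-2-3/d}\Big(k+\tfrac k2\mathbf 1\{\tau(c)=\tfrac12\}-\|c\|_0\Big)_+.$$

*Proof.* **Step 1: the sites.** Let $N$ be the least multiple of 4 with $N^d\ge2k$. Put $\delta=1/N$ and $p=\delta/M$, where the integer $M=M(d)$ is fixed in Step 3.

Choose $J\in\{2dMN,\,2dMN+1\}$ so that $n=k-J-1$ is even. Since $J\lesssim k^{1/d}$ and $d\ge2$, we have $n\ge k/2$ for $k\ge k_0$. Put $T=2d+1$, so that $2d\le Jp\le T$.

We define three kinds of sites, together with a vector $v$ that will equal $c^1-c^0$.

- *Grid sites.* Take $w\in\{1+\delta,\dots,2\}^{d-1}$ and $b\in\{\delta,2\delta,\dots,1\}$. For each $w$, split the values of $b$ into consecutive quadruples. Keep any $n/2$ of the $N^d/4$ quadruples. In each, put the two inner sites in a set $\mathcal A$ and the two outer sites in a set $\mathcal B$. Set $v=-\delta^d$ on $\mathcal A$ and $v=\delta^d$ on $\mathcal B$.
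- *Knots.* These are $\sigma(t-jp)$ for $0\le j<J$. Set $v_0=-\delta^2/p$ and $v_j=-2(-1)^j\delta^2/p$ for $j\ge1$.
- *The gate.* This is $\sigma(t+z_1-2T)$, with $v=\delta^2$.

Let $c^0$ equal $\delta^d$ on $\mathcal A$, zero on $\mathcal B$, and $3|v|$ on the knots and the gate. Let $c^1=c^0+v$. Then (i) holds. Define $\tau(c)=(c_{\rm gate}-c^0_{\rm gate})/\delta^2$.

Each quadruple contributes to $f_v$ a trapezoid in $t$ of height $\delta^{d+1}$. Trapezoids with the same $w$ have disjoint supports. So the grid part $g$ of $f_v$ satisfies $0\le g\le N^{d-1}\delta^{d+1}=\delta^2$.

The knot part of $f_v$ is $-\mathrm{saw}(t)$. On $[0,Jp]$, $\mathrm{saw}$ is the linear interpolant of the values $\mathrm{saw}(jp)=\delta^2(j\bmod2)$.

**Step 2: the data.** For $z\in[0,1]^{d-1}$ and $0\le j<J$, the function $g(z,\cdot)-\mathrm{saw}$ has a zero in $[jp,(j+1)p]$, by the intermediate value theorem. Let $t_j(z)$ be the smallest one. The *main points* are $(z,t_j(z))$, with $z$ and $j$ uniform. The gate vanishes at these points, so $f_v=0$ there.

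The *locking points* are

$$t=jp,\qquad z=(2T-jp+(j\bmod2),0,\dots,0),$$

with $j$ uniform in $\{1,\dots,J\}$. At these points $z_1\ge t$, so all grid sites vanish. The gate equals $j\bmod2$, so again $f_v=0$.

Let $P$ give probability $1/2$ to each family. This proves (ii).

**Step 3: a spectral gap.** We claim that every vector $e$ with $e_{\rm gate}=0$ satisfies

$$\|f_e\|_P^2\gtrsim\delta^3|e|^2.\tag{4}$$

Write $f_e=h(z,t)+r(t)$, where $h$ is the grid part and $r$ is the knot part. Let $e'$ be the vector of grid entries of $e$. Norms of $h$ refer to Lebesgue measure on $[0,1]^{d-1}\times[0,Jp]$. We first show, with constants independent of $M$, that

$$\delta^3|e'|^2\lesssim\|h\|^2,\qquad\|\partial_th\|^2\lesssim\delta^{-2}\|h\|^2.\tag{5}$$

For $z$ in the unit cube, $h(z,\cdot)$ vanishes for $t\le0$ and is affine for $t\ge2d-1$. Fix a smooth cutoff $\chi(t)$ equal to 1 for $t\le2d-1$ and to 0 for $t\ge2d$. Then $\partial_t^2(\chi h)$ is the sum of point masses $e_{w,b}$ at $t=w\cdot z+b$ and the function $\psi=2\chi'\partial_th+\chi''h$. Norms on affine functions are equivalent, so $\|\psi\|\lesssim\|h\|$. The Fourier transform in $t$ gives

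$$-\omega^2\,\widehat{\chi h}(z,\omega)=\Phi(z,\omega)+\hat\psi(z,\omega),\qquad\Phi(z,\omega)=\sum_{w,b}e_{w,b}\exp\big(-i\omega(w\cdot z+b)\big).\tag{6}$$

Put $\Omega=2\pi/\delta$ and $G(\omega)=\int_{[0,1]^{d-1}}|\Phi(z,\omega)|^2\,dz$. For fixed $\omega$, the function $\Phi$ is $\Omega$-periodic in each coordinate of $\omega z$. For $\omega\ge\Omega$, Parseval's identity therefore puts $G(\omega)$ within a factor $2^{d-1}$ of

$$\sum_w\Big|\sum_be_{w,b}\exp(-i\omega b)\Big|^2.$$

This expression has mean $|e'|^2$ on every interval of length $\Omega$. Consequently

$$\int_{|\omega|\ge\Omega}\omega^{-4}G\,d\omega\asymp\delta^3|e'|^2,\qquad\int_{|\omega|\ge\Omega}\omega^{-2}G\,d\omega\asymp\delta|e'|^2.$$

The first estimate, (6) and Plancherel's identity give the first half of (5). Splitting frequencies at $\Omega$ and using the second estimate gives

$$\|\partial_t(\chi h)\|^2\lesssim\delta^{-2}\|h\|^2+\delta|e'|^2+\delta^2\|\psi\|^2\lesssim\delta^{-2}\|h\|^2.$$

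For $t\ge2d-1$, use norm equivalence for affine functions again. This proves (5).

Now put $S=p\sum_j\int h(z,t_j(z))^2\,dz$. Cauchy–Schwarz on each interval $[jp,(j+1)p]$ gives

$$\|h\|^2\le2S+2p^2\|\partial_th\|^2\le2S+C_dM^{-2}\|h\|^2.$$

Fix $M$ so that the last term is at most $\|h\|^2/2$. Then $\delta^3|e'|^2\lesssim S$.

The locking points give $p\sum_{j=1}^Jr(jp)^2\lesssim\|f_e\|_P^2$. Also $r(0)=0$, and $r$ is affine between knots. So the mean square of $r$ on the main points obeys the same bound, and therefore $S\lesssim\|f_e\|_P^2$.

Finally, the knot entries satisfy $p\,e_j=r((j+1)p)-2r(jp)+r((j-1)p)$. Hence $p^3\sum_je_j^2\lesssim\|f_e\|_P^2$. Since $p\asymp\delta$, (4) follows. It also shows that no grid site or knot vanishes almost everywhere. The gate equals 1 at the odd locking points.

**Step 4: counting.** Given $c\ge0$, put $\tau=\tau(c)$ and $c^\tau=c^0+\tau v$. The vector $e=c-c^\tau$ has zero gate entry, and $f_e=f_c-f_{c^0}$ on the data.

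Suppose $\tau\in[-1,2]$. Then $c^\tau$ is at least $\delta^d/2$ on the knots, on the gate, and on one of $\mathcal A,\mathcal B$. These are $k$ entries. If $\tau=1/2$, this holds on all $k+n\ge3k/2$ entries. Each such entry at which $c$ vanishes contributes at least $\delta^{2d}/4$ to $|e|^2$.

If $\tau\notin[-1,2]$, then $n$ entries of $c^\tau$ are at most $-\delta^d$. Since $c\ge0$, we get $|e|^2\ge k\delta^{2d}/2$.

In both cases, (iii) follows from (4) and $\delta^{2d+3}\asymp k^{-2-3/d}$. $\square$

### A.6 The Hierarchy

**Proof of Theorem 4.5.**

**Step 1: separating the switches.** Take one switch of size $k_i$ for each $i$, in local coordinates $(\tilde z,\tilde t)$. Let $L\ge1$, depending only on $d$, bound all local data coordinates and all $|w|_1$ and $|b|$. Put

$$\rho_i=k_i/m\le2^{1-i},\qquad\nu_i=\rho_i^{1/4},\qquad\zeta_i=2K\sum_{l\ge i}\nu_l,$$

where $K=K(d)$ is large. Place switch $i$ by the affine map

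$$z_1=\zeta_i+\nu_i\tilde z_1,\qquad z_l=\tilde z_l\ \ (l\ge2),\qquad t=-\zeta_i^2-2\zeta_i\nu_i\tilde z_1+\nu_i^2\tilde t.$$

This map satisfies $t+z_1^2=\nu_i^2(\tilde t+\tilde z_1^2)$. For $j\ne i$, we have $|\zeta_i-\zeta_j|\ge K(\nu_i+\nu_j)$. So a data point of switch $j$, written in the coordinates of switch $i$, satisfies

$$|\tilde z_1|\ge\frac K2\Big(1+\frac{\nu_j}{\nu_i}\Big),\qquad\tilde t\le(L+L^2)\frac{\nu_j^2}{\nu_i^2}-\tilde z_1^2\le-\frac{\tilde z_1^2}2.$$

For large $K$, it follows that $\tilde t-w\cdot\tilde z-b\le\tilde t+L|\tilde z_1|+L^2+L<0$. Thus the sites of each switch vanish on the data of all other switches. In particular, all sites have distinct directions.

All data lie in a set bounded in terms of $d$. Let $x$ be $(z,t,1)$ divided by a constant so that $|x|\le1$. For a site of switch $i$, the form $\nu_i^2(\tilde t-w\cdot\tilde z-b)$ equals $t$ plus an affine function of $z$ with bounded coefficients. The site is therefore a positive multiple, of size $\lesssim\nu_i^{-2}$, of $\sigma(u\cdot x)$ for a unit vector $u$. Its $t$-coordinate satisfies $u_t\ge2\kappa$ for some $\kappa=\kappa(d)\in(0,1/2]$.

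Let $P_0$ be the mixture of the switches with probabilities proportional to $\rho_i^{3/d}$. The normalizing sum is $\lesssim1$. On switch $i$, use the label $y_0=\rho_if_{c^0}$.

Let $\theta_s$ use the weights $\rho_ic^{s_i}$ on switch $i$. It has $m$ live neurons, fits $y_0$ exactly, and has norm $\lesssim\sum\rho_i^{1/2}\lesssim1$. By Lemma A.2(i),

$$k(\theta_s,\theta_{s'})=\sum_{j:\,s_j\ne s_j'}k_j\in[k_i,2k_i].$$

Now let $c\ge0$ be any weight vector on all the sites, with $\|c\|_0\le m$. Let $c^{(j)}$ be its part on switch $j$, expressed in local units and divided by $\rho_j$. Let $\tau_j$ be the value of that switch's function $\tau$ at $c^{(j)}$.

We have $\rho_j^{3/d}\rho_j^2k_j^{-2-3/d}=m^{-2-3/d}$ and $\sum_j(k_j-\|c^{(j)}\|_0)\ge0$. Summing Lemma A.2(iii) over the switches gives

$$\tau_i=\tfrac12\quad\Longrightarrow\quad\|f_c-y_0\|_{P_0}^2\gtrsim k_i\,m^{-2-3/d}.\tag{7}$$

**Step 2: pinning.** Choose $r\le1/2$ so small that the caps of radius $r$ around the unit site directions are disjoint and lie in $\{v_t\ge\kappa\}$. For each site direction $u$, take a smooth $\varphi_u:S^d\to[0,1]$ supported in its cap, with $\varphi_u(u)=1$. Put $\varphi=\sum_u\varphi_u$ and

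$$\Psi(v)=(1-r)\Big[\big(\varphi(v)+\varphi(-v)\big)\Big(1-\frac{|v_t|}2\Big)+\frac{v_t}2\Big].$$

This is a smooth even function plus a linear one, so Section A.1 provides $\xi$ representing it. It equals $1-r$ at every site. Moreover:

- on the caps, $1-\Psi\ge r+(1-\varphi)/4$;
- on their antipodes, $1-\Psi\ge\kappa$;
- elsewhere, $1-\Psi\ge1/2$;
- everywhere, $1+\Psi\ge1/2$.

For every $a\ne0$ and $v\in S^d$, these bounds give

$$1-\operatorname{sgn}(a)\Psi(v)\ge\frac\kappa2\big(r+1-\mathbf 1\{a>0\}\varphi(v)\big).\tag{8}$$

Define the data law as follows, with $0<\eta\le1/2$. With probability $1-\eta$, draw $(x,y_0)$ from $P_0$. With probability $\eta$, draw a standard Gaussian $x$ and set $y=\lambda\xi(x)/\eta$. This law meets the assumptions of Section 3.1. Expanding the square gives

$$F(\theta)=F_0+\frac{1-\eta}2\|f_\theta-y_0\|_{P_0}^2+\frac\eta2\|f_\theta\|_{\rm Gauss}^2+\lambda\Gamma(\theta),$$

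where $F_0$ is a constant and

$$\Gamma(\theta)=\sum_j|a_j||w_j|\big(1-\operatorname{sgn}(a_j)\Psi(\hat w_j)\big)\ge0.$$

Thus $F\ge F_0$. Also $\Gamma(\theta_s)=r\|\theta_s\|$. Taking $r$ and $\eta$ small makes every $F(\theta_s)-F_0$ smaller than any prescribed positive number.

**Step 3: crossing.** Assign to each network the weights

$$c_u(\theta)=\sum_j(a_j)_+|w_j|\,\varphi_u(\hat w_j)$$

on the unit site directions. This vector is nonnegative, continuous in $\theta$, and permutation invariant. It has at most $m$ nonzero entries. At $\theta_s$ it returns the weights of $\theta_s$.

Since $|x|\le1$ under $P_0$, comparing neuron by neuron and using (8) gives

$$\|f_\theta-f_{c(\theta)}\|_{P_0}\le\sum_j|a_j||w_j|\big(r+1-\mathbf 1\{a_j>0\}\varphi(\hat w_j)\big)\le\frac2\kappa\,\Gamma(\theta).$$

Let $s_i\ne s_i'$. Along any path from $\theta_s$ to $\varpi\theta_{s'}$, the value of $\tau_i$ moves continuously between 0 and 1. Take a point $\theta$ where it equals $1/2$, and put $E=F(\theta)-F_0$.

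If $E\le1/m$, then $\Gamma(\theta)\le E/\lambda\le\sqrt E$, because $\lambda\ge m^{-1/2}$. Hence

$$\|f_{c(\theta)}-y_0\|_{P_0}\le(2+2/\kappa)\sqrt E,$$

and (7) yields $E\gtrsim k_im^{-2-3/d}$. If $E>1/m$, the same bound holds because $k_i\le m$.

The implied constant does not depend on $r$ or $\eta$. Choose them so that every $F(\theta_s)-F_0$ is below $\epsilon$ and below half of this bound for $i=q$. This proves near-optimality and the lower bound on the barrier. The upper bound is Theorem 4.1(a) with $k\le2k_i$. $\square$
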